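# Exponential localization in twisted-bilayer optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-size numerics indicate that atoms in an incommensurate twisted-bilayer optical lattice pass from ergodic to multifractal states at a critical inter-layer coupling. We study the same Hamiltonian on the infinite lattice and prove a stronger form of ergodicity breaking: pure point spectrum, exponentially localized eigenstates, and bounded spreading at all times. For a small Wannier width $l_0$ and most twist angles, this holds at all energies outside a thin neighborhood of the monolayer bands. Such states exist at couplings that vanish as $1/\ln(a/l_0)$, and they survive any fixed bias as $l_0\to0$. At strong coupling, the fraction of states proved to be localized approaches $\pi/4$. For the width $l_0=0.15a$ used in the numerics, we prove low-energy localization above an explicit coupling for more than half of all angles.

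## I. Introduction

A twist between two lattices can change particle motion completely, as graphene bilayers have shown [1]. Cold atoms offer a version of this geometry in which two internal states act as the layers [2,3]. There the inter-layer coupling $t_\perp$ can be tuned from far below to far above the intra-layer hopping $t$.

Paul, Recher and Santos [4] diagonalized this system on up to $80\times80$ sites per layer, with $l_0=0.15a$. At incommensurate angles they found an ergodic spectrum for $t_\perp/t\lesssim3$, multifractal states beyond that value, and signs of localization at $t_\perp/t=100$. A large bias restored ergodicity. Later work addressed fractal spectra [5] and interacting bosons [6], and localization has also been studied in single-layer moiré potentials [7,8]. Finite samples, however, cannot fix the nature of the states on the infinite lattice.

Rigorous localization results exist for large quasi-periodic on-site potentials [9–12]. The two-dimensional moiré example of Ref. [13] is of this kind, with two independently varied moiré lengths. The bilayer differs in two ways. Its quasi-periodicity lies entirely in the hopping between two different lattices. Moreover, its frequency matrix is a rotation, and rotations form a null set that the frequency exclusions of Refs. [10,11] do not control.

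Here we prove localization for the Hamiltonian of Ref. [4], varying only the twist angle. We follow the multiscale strategy of Bourgain, Goldstein and Schlag [9] and eliminate the energy in the spirit of Ref. [14]. The added ingredients are an arithmetic lemma for rotated lattices, an elimination along the angle, and starting estimates that need no on-site potential.

Section II gives the model and the results. Sections III and IV establish a localization criterion. It is verified for weak coupling and bias in Sec. V, and for strong coupling in Sec. VI. Section VII concludes.

## II. Model and main results

Set $a=\hbar=1$, identify the plane with $\mathbb C$, and write $\omega=e^{i\theta}$. The sites $(1,n)$ and $(2,m)$, with $n,m\in\mathbb Z[i]$, lie at $X=n$ and $X=\omega m+x$. The shift $|x|\le1$ is arbitrary but fixed; Ref. [4] has $x=0$. With $d(p,q)=|X_p-X_q|$,

$$H=H_0-t_\perp G,\qquad g(r)=e^{-r^2/4l_0^2}. \tag{1}$$

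Here $G(p,q)=g(d(p,q))$ for sites in different layers, and $G(p,q)=0$ otherwise. The operator $H_0$ contains the nearest-neighbor hopping $-t$ and the layer energies $\pm\Delta$. Its spectrum is $\Sigma_0=\{\pm\Delta\}+[-4t,4t]$.

We call $H$ *localized in $I$* if two properties hold.

- The spectrum in $I$ is pure point, with exponentially decaying eigenstates. Their fractal dimensions $D_q$ therefore vanish.
- For any exponentially decaying state $\phi$, all spatial moments of $e^{-iH\tau}\Pi_I\phi$ are bounded uniformly in $\tau$. Here $\Pi_I$ is the spectral projector.

A *fraction of the states* refers to the eigenvalues of $H$ restricted to a disc, in the limit of large radius.

**Theorem.** There is an absolute constant $c_0>0$ such that the following hold.

**(a)** Let $l_0$ be small enough, $t_\perp,|\Delta|\le t/l_0$, and $\eta=l_0^{c_0}$. For all $\theta$ outside a set of measure $\eta$, $H$ is localized in $\{E:\operatorname{dist}(E,\Sigma_0)\ge\eta t\}$. This set contains a positive fraction of the states whenever

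$$\frac{t_\perp^2}{t^2}>\frac{16\pi^2}{\ln(1+\pi^2/\eta)\,\ln\!\big(1+\pi^2/(\eta+2|\Delta|/t)\big)}. \tag{2}$$

**(b)** Let $\Delta=0$ and $0<r_0<1/2$, and let $l_0$ be small enough in terms of $r_0$. Suppose $u_*:=t_\perp g(r_0)\ge t\,e^{1/l_0}$. For all $\theta$ outside a set of measure $l_0^{c_0}$, $H$ is localized in $\{|E|\ge u_*\}$. This set contains a fraction at least $\pi(r_0^2-3l_0^2)$ of the states.

**(c)** Let $l_0=0.15$, $\Delta=0$ and $t_\perp\ge10^5t$. For more than half of all angles, $H$ is localized in an interval at the bottom of its spectrum that contains a positive fraction of the states.

The exceptional angles may depend on all parameters.

## III. Incommensurate twistings

Throughout this section $C$ and $c$ denote positive absolute constants.

### A. Regular angles

Consider $z=\omega m-n$ and $z'=\omega m'-n'$ with all indices of modulus at most $5N$. We call $\theta$ *$N$-regular* if, for all such indices:

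1. $|z|\ge N^{-2}$ unless $m=n=0$.
2. If $|z|,|z'|\le N^{-0.9}$, then $\operatorname{Im}(z\bar z')$ either vanishes or exceeds $N^{-2.7}$ in modulus.

The second condition says that small triangles are either exactly flat or not too thin. Flat ones do occur, since all points $\omega m-\bar m$ lie on one line.

**Lemma 1.** For large $N$, the angles that are not $N$-regular have measure at most $N^{-0.1}$.

*Proof.* We use the fact that a positive integer of size $N^{O(1)}$ is a sum of two squares in $N^{o(1)}$ ways.

If condition 1 fails, then $\big||m|^2-|n|^2\big|<1$, so $|m|=|n|$. Each such pair excludes measure $CN^{-2}/|m|$. The total is $N^{-1+o(1)}$.

For condition 2, write
$$f(\theta)=\operatorname{Im}(z\bar z')=b-\operatorname{Im}(\omega\beta),$$
where $b=\operatorname{Im}(m\bar m'+n\bar n')\in\mathbb Z$ and $\beta=m\bar n'-m'\bar n\in\mathbb Z[i]$. A failure requires $\beta\neq0$. It also gives $|f|\le N^{-2.7}$ and, by differentiating $z\bar z'$, $|f'|\le10N^{0.1}$. Since $|b|\le50N^2$,
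$$|\beta|^2=(b-f)^2+f'^2=b^2+O(N^{0.2}).$$
Each $b$ thus admits $N^{0.2+o(1)}$ values of $\beta$. Each pair $(b,\beta)$ excludes measure $C(N^{-2.7}/|\beta|)^{1/2}$, and $|\beta|\ge\max(1,|b|-1)$. Summing over $b$ gives $N^{0.2-1.35+1+o(1)}=N^{-0.15+o(1)}$. ∎

### B. Resonant boxes

Let $l_0\le1/2$ and $u\ge\max(t,|\Delta|,|E|)$. Let $r_p\le1/\sqrt2$ be the distance from $p$ to the other layer. We normalize the rows of $H-E$:
$$A=Z(H-E),\qquad Z_p=1/\max\{u,\,t_\perp g(r_p)\}.$$
Since $g(d)/g(r_p)\le\min\{1,e^{1/2-d^2}\}$ for $d\ge r_p$,

$$|A(p,q)|\le Ce^{-3d(p,q)}. \tag{3}$$

Changing the shift by a vector in $\mathbb C^2$ of length at most $l_0^2$ multiplies $g(d)$ by at most $Ce^{d/2}$. Hence (3) persists if $Z$ is held fixed. A real change of this size alters $Z_p$ by a bounded factor.

A *$\kappa$-weight* is a function $w(p)=F(X_p)$ with $F$ $\kappa$-Lipschitz. The *weighted norm* of a matrix $T$ is $\sup_w\|e^wTe^{-w}\|$. For $\kappa\le1$ and a finite set $\Lambda$, define
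$$\mu_\kappa(\Lambda)=\inf\frac{\|e^wA\psi\|}{\|e^w\psi\|},$$
where $w$ runs over $\kappa$-weights and $\psi\ne0$ is supported in $\Lambda$. The rows of $A$ are not restricted, so $\mu_\kappa$ can only grow when $\Lambda$ or $\kappa$ shrinks.

Let $\mu^p$ be the same infimum for the single weight $w_p=-\kappa d(p,\cdot)$. We have $|\psi(p)|\le\|e^{w_p}A\psi\|/\mu^p$ and $w(p)+w_p\le w$. Therefore

$$|\Lambda|^{-1/2}\min_{p\in\Lambda}\mu^p\le\mu_\kappa(\Lambda)\le\min_{p\in\Lambda}\mu^p. \tag{4}$$

If $p\in U$ and $\mu_\kappa(U)\ge\varepsilon$, apply the definition to $1_U\psi$ and use (3). For any polynomially bounded $\psi$ this gives

$$|\psi(p)|\le\varepsilon^{-1}\big(\|e^{w_p}A\psi\|+C\|e^{w_p}1_{U^c}\psi\|\big). \tag{5}$$

Put $\varepsilon_L=\exp(-L^{0.96})$ and $\delta_L=\exp(-L^{0.01})$.

**Lemma 2.** Let $\ell$ be large, $s=\ell^{-0.02}<\kappa$ and $\varepsilon\ge\varepsilon_\ell^2$. Suppose each $p\in\Lambda$ has a set $U_p$ that contains all sites within $\ell/2$ of $p$ and satisfies $\mu_\kappa(U_p)\ge\varepsilon$. Then $\mu_{\kappa-s}(\Lambda)\ge\varepsilon/\ell$.

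*Proof.* A $(\kappa-s)$-weight obeys $w(p)+w_p(q)\le w(q)-s\,d(p,q)$. Multiply (5) by $e^{w(p)}$, square, and sum over $p\in\Lambda$:
$$\|e^w\psi\|\le C(s\varepsilon)^{-1}\big(\|e^wA\psi\|+e^{-s\ell/4}\|e^w\psi\|\big).$$
The last term can be absorbed because $s\ell=\ell^{0.98}$. ∎

Let $\Lambda_L$ consist of the sites of both layers whose index has modulus at most $L$. A pair $(n,m)$ is a *center* if its *offset* $y=x+\omega m-n$ satisfies $|y|\le1$. Translating the two layers of $\Lambda_L$ by $n$ and $m$ gives a box $\Lambda_L(n,m)$. It is equivalent to $\Lambda_L$ at shift $y$. We attach to every site the center that it forms with a nearest site of the other layer.

The estimate to be propagated, at given $(\theta,E)$, is the following.

> **P$(L,\kappa)$:** On every straight line, the shifts $|y|\le2$ with $\mu_\kappa(\Lambda_L)<\varepsilon_L$ have total length at most $\delta_L$.

Fix a large absolute constant $\alpha$, and then take $L_0$ large in terms of $\alpha$. Set $L_k=L_0^{\alpha^k}$ and assume $l_0\ge L_1^{-100}$.

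**Lemma 3.** Let $\ell=L_j$ and $N\in\{L_{j+1},L_{j+2},L_{j+3}\}$, with $N\ge L_2$. Suppose that $\theta$ is $N$-regular and P$(\ell,\kappa)$ holds. For any shift $|x|\le2$, at most $N^{0.91}$ centers with $|n|\le2N$ are *bad*, meaning $\mu_\kappa(\Lambda_\ell(n,m))<\varepsilon_\ell^2$.

*Proof.* Cover the unit disc by $O(l_0^{-4})$ squares $Q$ of side $l_0^2/100$. Fix $Q$ and $p\in\Lambda_\ell$, and freeze $Z$ and $w_p$ at the midpoint of $Q$. Set
$$T(y)=e^{w_p}Z\,(H(y)-E)\,e^{-w_p}1_{\Lambda_\ell},\qquad M=T^{\mathsf T}T.$$
The matrix $M$ is holomorphic and bounded within distance $l_0^2$ of the midpoint. For real $y$, its lowest eigenvalue is comparable to $(\mu^p)^2$. On the doubled square $2Q$, its Taylor polynomial $\tilde M$ of degree $\lceil\ell\rceil$ approximates it to within $Ce^{-\ell}$. Define
$$S=\{y\in2Q:\lambda_{\min}(\tilde M(y))\le\varepsilon_\ell^3\}.$$
By (4), every bad offset lies in $S\cap Q$ for some $Q$ and $p$. By P$(\ell,\kappa)$, $S$ meets every line in length at most $\delta_\ell$.

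The polynomial $\det(\tilde M-\varepsilon_\ell^3)$ has degree $B\le C\ell^3$ and is positive on $2Q\setminus S$. On a line through $Q$, each component of $S$ contains one of its zeros. So there are at most $B$ components, each of length at most $\delta_\ell$. Distinct offsets are at least $N^{-2}\gg\delta_\ell$ apart. Hence any line contains at most $B$ offsets in $S\cap Q$, and all of $S\cap Q$ lies within $\delta_\ell$ of the zero set.

We now argue as one does for lattice points on curves [9,15]. Cut each irreducible component of the zero set at the boundary of $2Q$ and, unless it is a line, at its singular points, inflection points, and points of slope $0,\pm1,\infty$. By Bézout's theorem, this leaves at most $B^C$ points, segments and convex arcs.

Divide each of these into $O(N^{0.9})$ pieces whose length and turning angle are at most $N^{-0.9}/10$. The $\delta_\ell$-neighborhood of a piece fits in a rectangle with sides $N^{-0.9}/2$ and $N^{-1.8}/2$. By regularity, any three offsets in this rectangle are collinear. Each piece therefore accounts for at most $B$ offsets.

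Summing over pieces, $Q$ and $p$ gives $(\ell/l_0)^CN^{0.9}$. This is at most $N^{0.91}$ for large $\alpha$. ∎

### C. Passing to larger boxes

We use Cartan's estimate [16] in the following form. Let $f$ be holomorphic for $|\zeta|\le\varrho$, with $|f|\le e^K$ there and $|f(\zeta_0)|\ge e^{-K}$ at some $|\zeta_0|\le\varrho/100$. Then the real $|\zeta|\le\varrho/100$ with $|f(\zeta)|<e^{-h}$ have total length at most $C\varrho\,e^{-ch/K}$.

**Lemma 4.** Let $\ell=L_{k-1}$, $\ell'=L_k$ and $L\in\{L_{k+1},L_{k+2}\}$. Suppose that $\theta$ is $L$-regular and that P$(\ell,\kappa)$ and P$(\ell',\kappa)$ hold. Put $\kappa'=\kappa-\ell^{-0.02}>0$ and $\varrho=\varepsilon_\ell^{10}$.

Fix a shift $|y|\le2$ and a unit vector $e$, and freeze $Z$ and the site positions at $y$. Let $\mathcal A(\zeta)$ be a matrix with columns in $\Lambda_L$, holomorphic for $|\zeta|\le\varrho$ and real for real $\zeta$. Suppose its entries differ from those of $Z(H(y+\zeta e)-E)$ by at most $\varepsilon_{\ell'}^2e^{-3d}$.

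Then, for real $|\zeta|\le\varrho/100$ outside a set of length $\varrho\delta_L^2$,
$$\|e^w\mathcal A(\zeta)\psi\|\ge\varepsilon_L^{1/2}\|e^w\psi\|$$
for all $\kappa'$-weights and all $\psi$ supported in $\Lambda_L$.

*Proof.* Let $\mathcal V$ be the set of sites of $\Lambda_L$ whose centers are bad at scale $\ell$. Lemma 3 gives $|\mathcal V|\le2L^{0.91}$, and Lemma 2 gives $\mu_{\kappa'}(\Lambda_L\setminus\mathcal V)\ge\varepsilon_\ell^2/\ell$.

Fix $p$, take $w_p$ of slope $\kappa'$, and put $T=e^{w_p}\mathcal Ae^{-w_p}$ and $M=T^{\mathsf T}T$. The block of $M(0)$ on $\Lambda_L\setminus\mathcal V$ is at least $\varepsilon_\ell^5$, while
$$\|M(\zeta)-M(0)\|\le C(\varrho/l_0^2+\varepsilon_{\ell'}^2)\ll\varepsilon_\ell^5 .$$
This block thus has an inverse of norm at most $2\varepsilon_\ell^{-5}$ throughout the disc. The Schur complement $\mathcal S(\zeta)$ on $\mathcal V$ is holomorphic, with norm at most $\varepsilon_\ell^{-6}$.

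Next apply P$(\ell',\kappa)$ to the $O(L^2)$ centers attached to $\Lambda_L$. Since $L^2\delta_{\ell'}\ll\varrho$, there is a real $|\zeta_0|\le\varrho/100$ at which all their $\ell'$-boxes have $\mu_\kappa\ge\varepsilon_{\ell'}$. Lemma 2 then gives $M(\zeta_0)\ge\varepsilon_{\ell'}^3$, and hence $\mathcal S(\zeta_0)\ge\varepsilon_{\ell'}^3$.

Apply Cartan's estimate to $\det\mathcal S$, with $K=L^{0.92}$ and $h=L^{0.95}$. Outside a set of length $C\varrho\exp(-cL^{0.03})$, Cramer's rule and block inversion give $\|M^{-1}\|\le\exp(3L^{0.95})$. A union over $p$ and the argument for (4) finish the proof. ∎

Take $\mathcal A(\zeta)=Z(H(y+\zeta e)-E)$ and cover a chord of the disc $|y|\le2$ by $O(1/\varrho)$ intervals. Unfreezing $Z$ and the positions costs a bounded factor. Lemma 4 thus shows that P$(L_{k-1},\kappa)$ and P$(L_k,\kappa)$ imply P$(L_{k+1},\kappa-L_{k-1}^{-0.02})$.

## IV. Localization in incommensurate bilayers

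**Criterion.** Fix $t,t_\perp,\Delta,l_0,x,u$ as above, and let $4L_0^{-0.02}\le\kappa_0\le1$. Let $\mathcal W$ be a set of pairs $(\theta,E)$, $|E|\le u$, such that $\theta$ is $L_k$-regular for all $k\ge2$ and both P$(L_0,\kappa_0)$ and P$(L_1,\kappa_0)$ hold. Then, for almost every $\theta$, $H$ is localized in every Borel set $I$ with $\{\theta\}\times I\subset\mathcal W$.

By Sec. III C, P$(L_k,\kappa_0/2)$ holds on $\mathcal W$ for all $k$. To prove the criterion we let $k\to\infty$, so constants may now depend on the model parameters. Put
$$\kappa=\kappa_0/4,\qquad L=L_{k+2},\qquad N=L_{k+3}.$$
Note that $N^C\ll e^{L_k/10}$.

### A. Eigenstates

Let $\|\psi\|_*=\|(1+|X|)^{-2}\psi\|$. The weight is Hilbert–Schmidt. Hence, for spectrally almost every $E$, the equation $H\psi=E\psi$ has a solution with $\|\psi\|_*=1$ [17]. Consider any such solution with $(\theta,E)\in\mathcal W$.

**Step 1: the energy is close to a finite-volume level.** Apply Lemma 3 with $\ell=L$. Each bad center affects $O(L)$ radii. So there is an integer $R\in[N/2,N]$ such that no site with $\big||X|-R\big|\le3L$ has a bad center. By (5), $|\psi|\le e^{-\kappa L/3}$ on these sites.

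For the restriction $H_R$ of $H$ to $\Lambda_R$, it follows that $\|(H_R-E)1_{\Lambda_R}\psi\|\le e^{-\kappa L/4}$. Suppose that

$$|\psi(p)|\ge e^{-\kappa L/8}\quad\text{for some }|X_p|\le N/4. \tag{6}$$

Then $E$ lies within $e^{-\kappa L/8}$ of an eigenvalue of $H_R$.

**Step 2: these levels vary slowly with the angle.** The entries of $H_R$ are periodic in $\theta$ and bounded on the strip $|\operatorname{Im}\theta|\le1/N$. Truncating their Fourier series at order $N^2$ changes $H_R$ by less than $e^{-L}$ for real $\theta$.

The eigenvalues $\lambda(\theta)$ of the truncated matrices, for all $R\le N$, are algebraic functions of $\omega$. There are at most $N^C$ of them, and they are bounded by $N^C$ on the strip. Their branch points are zeros of the discriminants of the square-free parts of the characteristic polynomials, so there are at most $N^C$ of these too.

Discard the angles within $2e^{-L_k/2}$ of a branch point. Their measure is summable in $k$. Within distance $e^{-L_k/2}$ of any remaining angle, each $\lambda$ is holomorphic and real on the real axis, with $|\lambda'|\le N^Ce^{L_k/2}$. Under (6), $|E-\lambda(\theta)|\le e^{-\kappa L/9}$ for some $\lambda$.

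**Step 3: distant boxes avoid these levels.** Fix $m$ with $e^{L_k}/4\le|m|\le4e^{L_{k+1}}$, and put $\varrho=\varepsilon_{L_{k-1}}^{10}$. Divide the circle of angles into intervals $J$ with lengths between $\varrho/200|m|$ and $\varrho/100|m|$.

Fix an interval $J$ that was not entirely discarded, a level $\lambda$, and an index $n$. Suppose there is $(\theta_0,E_0)\in\mathcal W$ such that $\theta_0\in J$, $(n,m)$ is a center at $\theta_0$, and $|E_0-\lambda(\theta_0)|\le e^{-\kappa L/9}$. Choose one such pair. Only $O(1)$ values of $n$ can occur for each $J$.

Write $\theta=\theta_0+\zeta/|m|$ and $y(\zeta)=x+\omega m-n$. For $|\zeta|\le\varrho$,
$$|\theta-\theta_0|\le4e^{-L_k},\qquad y(\zeta)=y(0)+\zeta e+O(e^{-L_k}),\qquad|\lambda(\theta)-E_0|\le N^Ce^{-L_k/2},$$
where $e$ is a unit vector. The offset thus moves along a line, while the angle and the energy barely change.

The change of angle displaces a link of length $d$ attached to $\Lambda_L$ by $O((L+d)e^{-L_k})$. The Gaussian decay absorbs the factor $d$. Hence
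$$\mathcal A(\zeta)=Z\big(H(\theta,y(\zeta))-\lambda(\theta)\big)1_{\Lambda_L},$$
with $Z$ frozen at $\zeta=0$, satisfies the hypothesis of Lemma 4 at $(\theta_0,E_0)$.

Discard the exceptional part of $J$, which has relative length $C\delta_L^2$. On the rest we restore the true $Z$ and the true positions. This costs a bounded factor, since positions in $\Lambda_{2L}$ move by $O(1)$ and rows outside $\Lambda_{2L}$ contribute $O(e^{-L})$. We obtain

$$\mu_\kappa(\Lambda_L(n,m))\ge\varepsilon_L\quad\text{whenever }|E-\lambda(\theta)|\le e^{-\kappa L/9}. \tag{7}$$

Summed over $m,n,J,\lambda$, the discarded measure is at most $N^Ce^{2L_{k+1}}\delta_L^2$. This is summable, because $\delta_L=\exp(-L_{k+1}^{\alpha/100})$. By the Borel–Cantelli lemma, almost every angle is discarded for only finitely many $k$.

**Step 4: decay.** Take such an angle and a large $k$, and assume (6). Then (7) holds for every center in the range of Step 3.

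For $e^{L_k}\le|X_q|\le e^{L_{k+1}}$, let $U$ be the disc of radius $|X_q|/2$ around $q$. Lemma 2 gives $\mu_{\kappa/2}(U)\ge\varepsilon_L/L$. Since $L\ll|X_q|$, inequality (5) yields

$$|\psi(q)|\le e^{-\kappa|X_q|/5}. \tag{8}$$

Every nonzero $\psi$ satisfies (6) for all large $k$, and so decays exponentially. The spectral measure in $I$ is therefore carried by eigenvalues, with exponentially decaying eigenstates.

### B. Expansion dynamics

We sum over eigenstates as in Ref. [18]. Either (6) fails or (8) holds. So for $|X_p|\le N/4$ and $q$ as in Step 4, every eigenstate in $I$ obeys
$$|\psi(p)\psi(q)|\le C\big(|X_q|^2e^{-\kappa L/8}+N^2e^{-\kappa|X_q|/5}\big)\|\psi\|_*^2 .$$
For orthonormal eigenstates, $\sum_\psi\|\psi\|_*^2\le\sum_p(1+|X_p|)^{-4}<\infty$. The part of $\phi$ outside $|X|\le N/4$ has norm $O(e^{-cN})$, and $N\ge L\ge(\ln|X_q|)^\alpha$.

Hence $\sup_\tau|(e^{-iH\tau}\Pi_I\phi)(q)|$ decays faster than any power of $|X_q|$. This completes the proof of the criterion. ∎

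## V. Weak coupling and inter-layer bias

We prove part (a). Set $t=1$ and $u=C/l_0\ge\|H\|+t_\perp$, so that $Z=1/u$. Choose
$$L_1=l_0^{-1/100},\qquad c_0=10^{-4}/\alpha,\qquad \kappa_0=\eta/10 .$$
Then $\eta=L_0^{-0.01}$, and $\kappa_0$ is admissible. By Lemma 1, requiring $L_k$-regularity for all $k\ge1$ removes measure at most $2l_0^{0.001}\le\eta$.

Conjugation by a $\kappa_0$-weight changes $H_0$ by at most $4(e^{\kappa_0}-1)\le\eta/2$. Hence $\mathcal R=(H_0-E)^{-1}$ has weighted norm at most $2/\eta$ [19].

Let $L\in\{L_0,L_1\}$. The inter-layer links longer than $\sqrt{l_0}$ together have weighted norm at most $e^{-1/5l_0}$. Since $2\sqrt{l_0}<L_1^{-2}$, regularity allows at most one shorter link to meet $\Lambda_L$. Call its operator $V$ and its strength $h$. Then
$$(H_0+V-E)^{-1}=\mathcal R-\mathcal RV(1+\mathcal RV)^{-1}\mathcal R .$$
On the two linked sites, $1+\mathcal RV$ has determinant $1-h^2\mathcal R_1\mathcal R_2$, where $\mathcal R_{1,2}$ are the diagonal elements of $\mathcal R$ in the two layers.

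Put $\nu=e^{-\sqrt L}$. If the determinant is smaller than $\nu$ in modulus, the squared link length lies in a fixed interval of size $C\nu l_0^2$. This is a thin ring or disc of shifts, which meets any line in length at most $C\sqrt\nu$.

There are $O(L^2)$ possible links, and $CL^2\sqrt\nu\le\delta_L$. For all other shifts,
$$\mu_{\kappa_0}(\Lambda_L)\ge u^{-1}\big(l_0^C\nu-e^{-1/5l_0}\big)\ge\varepsilon_L .$$
Thus P$(L,\kappa_0)$ holds, and the criterion gives localization.

It remains to show that there are states at these energies. The mechanism is two-dimensional binding by a weak attraction [20]. At $E=-4-|\Delta|-\eta$, the numbers $\mathcal R_{1,2}$ are the values at $s=\eta$ and $s=\eta+2|\Delta|$ of
$$\int_{[-\pi,\pi]^2}\frac{d^2k}{(2\pi)^2}\,\frac1{s+4-2\cos k_1-2\cos k_2}\ \ge\ \frac1{4\pi}\ln\Big(1+\frac{\pi^2}s\Big).$$
Condition (2) implies $t_\perp^2\mathcal R_1\mathcal R_2>1$. A single link of zero length then binds a positive state below $E$.

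Truncate this state to a finite support. Since $G$ has nonnegative entries, the truncated state has energy below $E$ by a fixed margin at every sufficiently short link. Such links have positive density, because the points $\omega m$ are equidistributed modulo $\mathbb Z[i]$ at incommensurate angles. Applying the min–max principle to a well-separated family of them gives a positive fraction of the states. ∎

At zero bias, condition (2) holds as soon as
$$\frac{t_\perp}t>\frac{4\pi}{c_0\ln(a/l_0)} .$$
For $|\Delta|\ge t$ it holds when $t_\perp^2\ge Ct|\Delta|/\ln(a/l_0)$. For any fixed $t_\perp>0$ and $\Delta$, localized states therefore exist once $l_0$ is small enough.

## VI. Strong coupling

### A. Narrow Wannier functions

For part (b) we keep the scales and angles of Sec. V and take $\kappa_0=1$. Cover the relevant energies by finitely many windows $u/2\le|E|\le u$ with $u\ge u_*$.

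Let $V$ contain the inter-layer links shorter than $(r_0+1/2)/2$. These links are disjoint, since they are shorter than $1/2$. For small $l_0$, the remainder $H-V$ has weighted norm at most $Cu_*e^{-1/l_0}$.

The matrix $Z(V-E)$ is block diagonal. On an unlinked site its modulus is at least $1/2$. On a link of strength $h$, its smallest singular value is $\big||E|-h\big|/\max(u,h)$. If this is below $\nu=e^{-\sqrt L}$, then $|\ln(h/|E|)|\le C\nu$. The shift then lies in a ring or disc as in Sec. V. For all other shifts,
$$\mu_1(\Lambda_L)\ge c\nu-Ce^{-1/l_0}\ge\varepsilon_L .$$
The criterion again applies.

Links with $d^2\le r_0^2-3l_0^2$ have $h\ge2u_*$. By equidistribution, they cover a fraction $\pi(r_0^2-3l_0^2)$ of the sites. They give eigenvalues $\pm h$ of $V$. Since $\|H-V\|\le u_*$, the min–max principle gives as many eigenvalues of $H$ with $|E|\ge u_*$. ∎

### B. The width $l_0=0.15a$

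For part (c) there is no asymptotically small parameter. We use positivity and, as in Ref. [21], the symmetry of local energy levels.

Set $t_\perp=1$ and $\mathcal K=-H$, which has nonnegative entries. Let $E_*$ be the top of the spectrum of $\mathcal K$ at $x=0$. A two-site trial state and the row sums give $1\le E_*\le1.01$. Define
$$\rho_k=10^{-2^{k+1}},\qquad R_k=1.5\,\rho_k^{-1/2},\qquad\gamma_k=\frac2{k+1},\qquad E_k=E_*e^{-\rho_k^2}.$$
We keep the angles for which, for all $k\ge0$,

$$|\omega m-n|>2\rho_k\quad\text{if }(m,n)\ne0\text{ and }\min(|m|,|n|)\le R_k. \tag{9}$$

A violation gives $\big||m|^2-|n|^2\big|<1$, so $|m|=|n|$. Then $n/m$ is a unit times $\bar\beta/\beta$, where $\beta$ divides $m$ and has odd norm. The angle lies in an arc of length at most $4.001\rho_k/|\beta|$ around that point.

There are at most $\pi(s+1)^2/2$ Gaussian integers of odd norm with $|\beta|\le s$. Partial summation gives $\sum_{|\beta|\le R}1/|\beta|\le\pi(R+1+\ln R)$. The excluded fraction of angles is thus at most
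$$2.001\sum_k\rho_k(R_k+1+\ln R_k)<0.41 .$$

Let $\Gamma_k=\{p:r_p>\rho_k\}$. Define
$$Q_0=6000,\qquad Q_{k+1}=Q_k+(1+5\cdot10^{-4}Q_k)^2\rho_{k+1}^{-2}.$$
Then $Q_1<2\cdot10^9$, and $Q_k\le\rho_k^{-2k-1}$ for $k\ge1$.

**Lemma 5.** Assume (9). For every shift, the series $\sum_j(\mathcal K|_{\Gamma_k}/E_k)^j$ converges. Its weighted norm for $\gamma_k$-weights is at most $Q_k$.

The series is a sum over paths with nonnegative weights. The bound therefore also holds on subsets of $\Gamma_k$ and at larger energies.

*Proof.* **Start.** For a 2-weight, the symmetric part of $e^w\mathcal Ke^{-w}$ has entries at most $\mathcal K\cosh2d$. Also $g(d)\cosh 2d\le e^{-9.1d^2}$.

The inter-layer row sum is then at most $\vartheta(y_1)\vartheta(y_2)$. Here $\vartheta(s)=\sum_je^{-9.1(s-j)^2}$, and $y$ is the displacement to the nearest site of the other layer, in the axes of that layer. By Jacobi's product formula, $\vartheta$ decreases on $[0,1/2]$. For $|s|\le0.01$ we have $\vartheta(s)\le(1+2.3\cdot10^{-4})e^{-9.1s^2}$.

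On $\Gamma_0$, the full row sum divided by $E_0$ is therefore at most
$$e^{10^{-4}}\big[e^{-9.1\cdot10^{-4}}(1+2.3\cdot10^{-4})^2+4\cdot10^{-5}\cosh2\big]<1-1.9\cdot10^{-4}.$$
This proves the case $k=0$.

**Excursions from one pair.** Assume the lemma up to $k$. Place a linked pair at the origin, with offset $|y|\le\rho_k$. Let $v$ be its coupling to all other sites, divided by an energy at least $E_0$.

Each of its two sites has four intra-layer links of size at most $10^{-5}$ and four inter-layer links of size at most $g(0.99)<1.87\cdot10^{-5}$. The remaining links sum to less than $10^{-8}$. Thus
$$\|v\|\le5.8\cdot10^{-5},\qquad\|e^{2|X|}v\|\le4.4\cdot10^{-4}.$$

Let $B_j$ be the set of sites with index $0<|n|\le R_j$ in either layer. By (9), $B_j\subset\Gamma_j$ whenever $|y|\le\rho_j$.

Take $y=\zeta e$, with $e$ a unit vector, and give each step the weight $\mathcal K/(E_*e^{-\zeta^2})$. Let $\Phi_j(\zeta)$ be the $2\times2$ matrix that sums all paths leaving the pair, running in $B_j$, and returning. By inversion symmetry it is even in $\zeta$.

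Suppose $\zeta$ is real with $|\zeta|\le\rho_j$, or complex with $|\zeta|\le0.3\rho_j$. Then each step is dominated by the step at offset $(\operatorname{Re}\zeta)e$ and energy $E_j$. In the complex case this follows from
$$(\operatorname{Im}\zeta)^2/0.09+\operatorname{Re}(\zeta^2)\le|\zeta|^2/0.09\le\rho_j^2 .$$
On these domains, and for $1\le j\le k$,

$$\|\Phi_0\|\le2.1\cdot10^{-5},\qquad\|\Phi_j-\Phi_{j-1}\|\le10^{-6}Q_{j-1}Q_j\,e^{-(\gamma_{j-1}+\gamma_j)R_{j-1}}. \tag{10}$$

For the second bound, cut each path at its first exit from $B_{j-1}$ and apply the lemma to both parts with radial weights. The exit step has weighted norm at most 2.

An even holomorphic function bounded by $b$ on the $j$th domain differs from its value at zero by at most $23b\zeta^2/\rho_j^2$ for real $|\zeta|\le\rho_j$, by Schwarz's lemma. In (10), the term $j=0$ contributes at most $4.83\zeta^2$. All other terms together contribute less than $0.01\zeta^2$. Hence
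$$\|\Phi_k(\zeta)-\Phi_k(0)\|\le5\zeta^2\qquad\text{for real }|\zeta|\le\rho_k .$$

Including the direct link, the return matrix is
$$M(\zeta)=E_*^{-1}e^{-(1/0.09-1)\zeta^2}\sigma_x+\Phi_k(\zeta),$$
where $\sigma_x$ exchanges the two sites. The matrix $1-M(0)$ is a Schur complement of a restriction of $1-\mathcal K/E_*\ge0$, so $M(0)\le1$.

The reflection $X\mapsto\omega\bar X$ exchanges the layers, so $\Phi_k(0)$ has equal diagonal entries. The norm of $M(0)$ is therefore its row sum. The direct link lowers this sum by at least $10\zeta^2$, and we conclude that

$$\|M(\zeta)\|\le1-5\zeta^2. \tag{11}$$

**Induction step.** The set $\Gamma_{k+1}\setminus\Gamma_k$ consists of pairs with $\rho_{k+1}<|y|\le\rho_k$. By (9), they are more than $R_k$ apart. Work at energy $E_{k+1}\ge E_*e^{-|y|^2}$ and sum out $\Gamma_k$.

By (11), direct links and excursions inside each $B_k$ form a block-diagonal matrix $\mathcal M$ with $\|\mathcal M\|\le1-5\rho_{k+1}^2$. For $\gamma_{k+1}$-weights, $(1-\mathcal M)^{-1}$ has weighted norm at most $0.21\rho_{k+1}^{-2}$.

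Two kinds of paths remain.

- Paths that leave $B_k$ and return to the same pair contribute at most $10^{-6}Q_k^2e^{-2\gamma_kR_k}$, as in (10).
- Paths to another pair at distance $Y$ contribute at most $2\cdot10^{-7}Q_ke^{-\gamma_kY}$, by the induction hypothesis and the weighted bound on $v$. This includes the direct Gaussian link.

At most $(1+2Y/R_k)^2$ pairs lie within distance $Y$. By Schur's test, the remainder has weighted norm at most
$$3\cdot10^{-6}Q_k\,e^{-(\gamma_k-\gamma_{k+1})R_k}\le\rho_{k+1}^2 .$$
For $k=0$ the two sides are about $5.5\cdot10^{-9}$ and $10^{-8}$. For $k=1$ they are less than $2\cdot10^{-18}$ and $10^{-16}$. For $k\ge2$ the exponent is $3\rho_k^{-1/2}/[(k+1)(k+2)]\ge2500$, which dominates $\rho_k^{-2k-5}$.

The path sum between new pairs thus converges, with weighted norm at most $\rho_{k+1}^{-2}$. Their coupling to $\Gamma_k$ has weighted norm below $5\cdot10^{-4}$. Block inversion gives the bound $Q_{k+1}$. ∎

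We can now apply the criterion. Take $L_0$ so large that regularity removes less than 5% of the angles, and put $u=2$ and $\kappa_0=4L_0^{-0.02}$.

For $L\in\{L_0,L_1\}$, let $k(L)$ be the first index with $\rho_k\le e^{-\sqrt L}$. Then $k=O(\ln L)$ and $\rho_k\ge e^{-2\sqrt L}$. Consequently $\gamma_k\ge\kappa_0$ and $Q_k\le e^{C\sqrt L\ln L}$.

On any line, the shifts with $\Lambda_L\not\subset\Gamma_k$ have length at most $CL^2\rho_k\le\delta_L$. For all other shifts and all $E\in I=[-2,-E_{k(L_1)}]$, Lemma 5 gives
$$\mu_{\kappa_0}(\Lambda_L)\ge c/Q_k\ge\varepsilon_L .$$
The criterion yields localization in $I$ for at least 54% of the angles.

Finally, $E_{k(L_1)}<E_*$. At $x=0$ there is thus a finitely supported trial state with energy in the interior of $I$. Placing it at sufficiently short links, as in Sec. V, shows that $I$ contains a positive fraction of the states. ∎

## VII. Conclusions

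Inter-layer hopping alone produces exponential and dynamical localization in the infinite twisted bilayer. The coupling at which ergodicity first breaks is not a fixed multiple of $t$: it is at most of order $t/\ln(a/l_0)$ for most angles. Likewise, no fixed ratio $\Delta/t_\perp$ guarantees ergodicity at every width. At strong coupling and small width, at least about 78% of the states are localized and hence not multifractal.

We have not evaluated $c_0$ or the smallness of $l_0$ required in parts (a) and (b), and the threshold in part (c) is far from optimal. The theorem does not cover the couplings $t_\perp/t\le100$ simulated at $l_0=0.15a$ in Ref. [4]. It also leaves open whether multifractal states occur at energies outside the localized sets.
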